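\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bT}{\mathbf T}
\newcommand{\bW}{\mathbf W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\uk}{\underline k}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
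\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title[Integral and modular formality for group imbeddings]{Integral and Modular Formality of Equivariant Derived Categories for Group Imbeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex connected reductive group of rank $n$. Joshua proved that the equivariant derived category of a projective toroidal imbedding of $G$ is formal when the coefficients are rational. {\it We determine the coefficient fields for which this remains true.} In characteristic $p>0$, these categories are all described by evenly graded $\Ext$ algebras if and only if $p\ge n$ and $p$ is not a torsion prime of $G$. The algebra is then the $\Ext$ algebra of the parity sheaves. For every $p<n$, and for every odd torsion prime, there is a projective toroidal imbedding for which no generator at all has a formal endomorphism algebra.

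We also prove formality over $\Z[1/(n+1)!]$ for every normal imbedding of $G$, whether or not it is toroidal or projective, and over $\Z[1/|W|]$ for every smooth toroidal imbedding, where $W$ is the Weyl group.
\end{abstract}
\maketitle

\centerline{\bf Table of contents}
\vskip .2cm
1. Introduction and statement of results.

2. Group imbeddings and their orbit spaces: Step 1 of the proof of Theorem \ref{thm.pos}.

3. Proof of Theorem \ref{thm.pos}: Steps 2, 3 and 4.

4. Obstructions to formality and conclusions: proofs of Theorems \ref{thm.neg} and \ref{thm.main}.

\section{\bf Introduction and statement of results}

Let a complex reductive group act on a projective variety with finitely many orbits, and let $L$ be the sum of the equivariant intersection cohomology complexes. By derived Morita theory, the equivariant derived category consists of the perfect modules over the differential graded algebra (dga) $\RHom(L,L)$. Soergel and Lunts conjectured that this dga is formal, so that the graded ring $\Ext^*(L,L)$ determines the category: see \cite{Lu95}, \cite{So01}. This was proved for toric varieties in \cite{Lu95}, for smooth complete symmetric varieties in \cite{Gu05} and for flag varieties in \cite{Sc11}; see also \cite{SVW18}. Joshua \cite[Theorem 1.2]{Jo20} proved it for the action of $G\times G$ on a projective toroidal imbedding of a connected reductive group $G$.

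In all of this work the coefficients form a field of characteristic $0$. In positive characteristic there are formality theorems for flag varieties (\cite{RSW14}, \cite{AR16}, \cite{Wd13}), but we know of none for singular toric varieties or for general toroidal imbeddings.

\vskip .2cm
{\it Our aim is to extend Joshua's theorem to integral and modular coefficients, and to find the exact range of characteristics in which it holds.}

\vskip .1cm\noindent
$\bullet$ The proofs in \cite{Lu95} and \cite{Jo20} use commutative cochain algebras, which are not available in characteristic $p$. Frobenius weights do not suffice either: they are defined only modulo $p-1$, whereas equivariant cohomology is unbounded.

\vskip .1cm\noindent
$\bullet$ As usual with modular coefficients, the role of $L$ passes to the parity sheaves of \cite{JMW14}. On a given imbedding these agree with the intersection cohomology complexes in characteristic $0$ and in almost all positive characteristics. Our main negative results apply to all generators, and so to both choices.

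\vskip .2cm
Fix a complex connected reductive group $G$ of rank $n\ge1$, with Weyl group $W$. An {\it imbedding} of $G$ is a normal $G\times G$-variety $X$ containing $G$ as a dense orbit. A prime $p$ is a {\it torsion prime} of $G$ if $H^*(G,\Z)$ has $p$-torsion. For a principal ideal domain $k$, write $D(X,k)=D^b_{G\times G,c}(X,k)$, and put $\B(E)=\RHom(E,E)$ for $E\in D(X,k)$.

We call $E$ a {\it generator} if no proper thick subcategory contains it, and a {\it formal generator} if moreover $\B(E)$ is formal. In the latter case
\[D(X,k)\simeq \Perf(\Ext^*(E,E)),\]
the category of perfect dg modules over the $\Ext$ algebra with zero differential. Following \cite{JMW14}, we call $E$ {\it even} if its $*$- and $!$-restrictions to each orbit have cohomology sheaves that are free over $k$ and vanish in odd degrees. Intersection cohomology complexes and parity sheaves are normalized to lie in degree $0$ on the open orbit of their support.

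\begin{theorem}\label{thm.main}
Let $k$ be a field of characteristic $p\ge0$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item Either $p=0$, or $p\ge n$ and $p$ is not a torsion prime of $G$.
\item For every toroidal imbedding $X$ of $G$, the category $D(X,k)$ has a formal generator $E$ with $\Ext^{\rm odd}(E,E)=0$.
\item The same holds for every projective toroidal imbedding of $G$.
\end{enumerate}
When these conditions hold, one may take for $E$ the sum of the parity sheaves of the orbit closures.
\end{theorem}

For example, for an $n$-dimensional torus, for ${\rm GL}_n$ and for ${\rm Sp}_{2n}$, the admissible primes are exactly the $p\ge n$. Each direction of Theorem \ref{thm.main} comes from a stronger statement.

\begin{theorem}\label{thm.pos}
Let $X$ be an imbedding of $G$ and $k$ a principal ideal domain. Assume one of the following:
\begin{enumerate}[\rm(i)]
\item $|W|$ and $(n-1)!$ are invertible in $k$;
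\item $X$ is smooth and toroidal, and $|W|$ is invertible in $k$;
\item $X$ is toroidal, and $k$ is a field whose characteristic $p\ge n$ is not a torsion prime of $G$.
\end{enumerate}
Then $D(X,k)$ has an even generator. For every even complex $E$, the dga $\B(E)$ is formal and has no cohomology in odd degrees.
\end{theorem}

The primes dividing $|W|$ are at most $n+1$. Thus (i) holds for $k=\Z[1/(n+1)!]$, however singular $X$ may be.

\begin{corollary}\label{cor.IC}
Let $L$ be the sum of the intersection cohomology complexes of the orbit closures in an imbedding $X$. Then $\B(L)$ is formal over every field whose characteristic lies outside a finite set of primes depending on $X$. If $X$ is smooth and toroidal, $\B(L)$ is formal over $\Z[1/|W|]$.
\end{corollary}

Joshua's theorem is the case where $X$ is projective and toroidal and $k=\Q$.

\begin{theorem}\label{thm.neg}
Let $k$ be a field of characteristic $p>0$.
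\begin{enumerate}[\rm(i)]
\item If $p<n$, then $G$ has a projective toroidal imbedding $X$ such that $D(X,k)$ has no formal generator.
\item If $p$ is an odd torsion prime of $G$, then for every complete toroidal imbedding $X$ the category $D(X,k)$ has no formal generator.
\end{enumerate}
In particular $\B(L)$ is not formal in these cases.
\end{theorem}

The failure in (i) is caused by a single toric singularity, namely $x_0x_1\cdots x_p=z^p$. The proof of Theorem \ref{thm.pos} has four steps.

\subsection{\it Step 1}
Let $K\subset G$ be a maximal compact subgroup. The action of $K\times K$ on $X$ has a fundamental domain that is locally a convex polytope, with connected stabilizers $\bK_F$ along its faces $F$. This imbeds $D(X,k)$ in the derived category of modules over the diagram of dgas $\C(F)=C^*(B\bK_F,k)$, for any $k$.

\subsection{\it Step 2}
We show that a diagram of classifying spaces of tori has formal cochains as soon as $H_1$ splits off from the chains of the tori. The obstructions to this splitting lie in groups $\Ext^j$ with $j\ge2$. Power maps remove those with $j<n$ when $(n-1)!$ is invertible.

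\subsection{\it Step 3}
The polytope has dimension $n$, so only $j=n$ remains, and we show that this group vanishes. This proves that $\C$ is formal when $|W|$ is invertible. For the primes dividing $|W|$ in (iii), we treat the diagram of Levi subgroups by a computation in Hochschild cohomology.

\subsection{\it Step 4}
We show that the $H^*(\C)$-module attached to an even complex $E$ has no higher self-extensions, and deduce the formality of $\B(E)$.

\vskip .2cm
Theorem \ref{thm.neg} is proved in section 4. A formal generator produces an autoequivalence that rescales cohomological degrees, and we show that no such autoequivalence can exist.

\begin{remarks}
1. The passage to a finite space, and the truncation that ends Step 4, follow \cite{Lu95}, \cite{Gu05} and \cite{Jo20}. The Cartan decomposition is used in \cite[section 2]{Jo20}, in a lemma due to Brion. The formality of $C^*(BK)$ when $|W|$ is invertible is studied in \cite{BG23} and \cite{Ho24}. For smooth toric varieties, the integral formality of $\C$ is essentially contained in \cite{Fr03} and \cite{NR05}. Step 2 is modelled on the argument of Deligne and Illusie \cite{DI87}, and the obstruction in Theorem \ref{thm.neg}(i) is analogous to the one that Petrov \cite{Pe23} found in degree $p$ of the de Rham complex. Power maps were applied to torsion in the homology of toric varieties in \cite{We05}. The use of weights modulo $p-1$ follows \cite{RSW14} and \cite{CH22}. The invariance of rigid objects under rescaling is a familiar principle: compare \cite{Se12}.

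2. The following points are not settled here.
\begin{itemize}
\item Under the hypotheses of Theorem \ref{thm.pos}, we say nothing about $\B(L)$ when $L$ is not even.
\item At a non-torsion prime $p$ dividing $|W|$, we prove formality neither for non-toroidal imbeddings nor, when $p<n$, for smooth toroidal ones.
\item When $p=2\ge n$ is a torsion prime, we exclude only the generators with $\Ext^{\rm odd}(E,E)=0$.
\end{itemize}
\end{remarks}

\noindent{\bf Conventions.} Dgas are associative, and formality refers to quasi-isomorphisms of associative dgas over $k$. Chains, cochains and cohomology have coefficients in $k$ unless stated otherwise. Equivariant derived categories are those of \cite{BL94}, with their usual dg enhancements.

\section{\bf Group imbeddings and their orbit spaces: Step 1}

\subsection{\bf Diagrams of dgas}
We give a finite poset $\Phi$ the topology whose open sets are the downward closed subsets. Sheaves on $\Phi$ are then contravariant functors. For a sheaf of dgas $\C$, let $\I(\C)$ be the dg category with object set $\Phi$ in which $\Hom(F,F')$ is $\C(F)$ if $F\le F'$ and $0$ otherwise. Composition is given by restriction and multiplication. The dg modules over $\I(\C)$ are the sheaves of dg $\C$-modules.

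We call $\C$ {\it formal} if $\I(\C)$ is joined to $\I(H^*\C)$ by quasi-equivalences that induce the identity on objects and on cohomology. This holds if $\C$ is quasi-isomorphic to $H^*\C$ as a sheaf of dgas. If $\C$ is formal, the dg derived categories of $\C$ and $H^*\C$ are equivalent, compatibly with taking cohomology.

\subsection{\bf Fans and faces}
Fix a maximal torus $T$ such that $T_K=T\cap K$ is a maximal torus of $K$, and a set $S$ of simple roots. Let $M$ and $N$ be the character and cocharacter lattices of $T$. For $I\subset S$ let $K_I\subset K$ be the corresponding Levi subgroup. Put $\bG=G\times G$ and $\bK=K\times K$. We use the following standard facts about an imbedding $X$: see \cite{Ti03}, \cite[section 2]{AB04} and \cite[section 6.2]{BK05}.

\vskip .1cm\noindent
$\bullet$ The closure of $T$ in $X$ is a normal toric variety, whose fan $\Sigma$ is $W$-stable. The $\bG$-orbits in $X$ correspond to the $W$-orbits in $\Sigma$.

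\vskip .1cm\noindent
$\bullet$ Every orbit has a $\bG$-stable open neighborhood that is open in a projective imbedding. A projective imbedding is the closure of $G$ in $\mathbb P(\End V)$, for a representation $V$ of a finite central cover of $G$. In that case $\Sigma$ is the inner normal fan of the weight polytope $\Pi\subset M_\R$ of $V$.

\vskip .1cm\noindent
$\bullet$ $X$ is toroidal if and only if each cone of $\Sigma$ lies in a closed Weyl chamber. Toroidal imbeddings correspond to fans supported in the antidominant chamber. They are smooth when the fan is regular, and only then. They are projective when the fan covers the chamber and carries a strictly convex piecewise linear function.

\vskip .2cm
For $\sigma\in\Sigma$, let $N_\sigma=N\cap\R\sigma$ and let $T_\sigma\subset T_K$ be the subtorus with this cocharacter lattice. Let $b_\sigma$ be the sum of the primitive generators of the rays of $\sigma$. The set $\Sigma^+$ of cones with $b_\sigma$ antidominant meets each $W$-orbit once. Write $O_\sigma$ for the $\bG$-orbit attached to $\sigma\in\Sigma^+$, and put
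\[J(\sigma)=\{\alpha\in S\mid s_\alpha\sigma=\sigma\},\qquad J_0(\sigma)=\{\alpha\in J(\sigma)\mid \alpha^\vee\in\R\sigma\}.\]
Thus $J(\sigma)$ consists of the simple roots vanishing on $b_\sigma$, and those in $J(\sigma)\setminus J_0(\sigma)$ vanish on all of $\sigma$. Define
\[\Phi=\{(\sigma,I)\mid \sigma\in\Sigma^+,\ J_0(\sigma)\subset I\subset J(\sigma)\},\]
with $(\tau,I')\le(\sigma,I)$ if $\tau$ is a face of $\sigma$ and $I'\subset I$. Its least element is $o=(0,\emptyset)$.

Let $Q$ be the closure in $X$, for the complex topology, of the set of all $\exp(h)$ with $h\in N_\R$ dominant. For $F=(\sigma,I)$, let $Q_F$ consist of the points of $Q$ that lie in the $T$-orbit attached to $\sigma$ and are fixed by the simple reflection $s_\alpha$ exactly when $\alpha\in I$.

\begin{proposition}\label{prop.polar}
{\rm(i)} The sets $Q_F$, $F\in\Phi$, partition $Q$. If $X$ is projective, there is a homeomorphism of $Q$ with an $n$-dimensional convex polytope that takes the $Q_F$ to the open faces. Moreover $F'\le F$ if and only if $Q_F\subset\overline{Q_{F'}}$.

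{\rm(ii)} Every $\bK$-orbit meets $Q$ exactly once. For $F=(\sigma,I)$, the stabilizer of each point of $Q_F$ is the connected group
\[\bK_F=\{(g_1,g_2)\in K_I\times K_I\mid g_2^{-1}g_1\in K_\sigma\}.\]
Here $K_\sigma$ is the connected normal subgroup of $K_{J(\sigma)}$ with maximal torus $T_\sigma$ and simple roots $J_0(\sigma)$.
\end{proposition}

\begin{proof}
We may assume that $X\subset\mathbb P(\End V)$ is projective, and we give $V$ a Hermitian form invariant under the cover of $K$.

(i) The map $\mu(a)=\sum_\chi\tr(a|V_\chi)\chi/\tr(a)$ is a $W$-equivariant homeomorphism from the closure of $\exp(N_\R)$ onto $\Pi$. It takes the part lying in the $T$-orbit of $\sigma$ to the interior $\Pi_\sigma^\circ$ of the face dual to $\sigma$: see \cite[section 4.2]{Fu93}. Pairing $\chi$ with $s_\alpha\chi$ shows that $\langle\mu(\exp h),\alpha^\vee\rangle$ has the sign of $\alpha(h)$. Hence $\mu(Q)$ is the intersection of $\Pi$ with the dominant chamber. Its open faces are the nonempty intersections of the sets $\Pi_\sigma^\circ$ with open faces of the chamber.

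Let $\sigma\in\Sigma$, $y\in\Pi^\circ_\sigma$ and $\alpha\in S$. If $\alpha\notin J(\sigma)$, then $s_\alpha y\notin\Pi_\sigma$, which gives $\langle y,\alpha^\vee\rangle\langle\alpha,b_\sigma\rangle<0$. If $\alpha\in J_0(\sigma)$, then $\alpha^\vee$ is constant on the $s_\alpha$-stable face $\Pi_\sigma$, hence zero there. The roots in $J(\sigma)\setminus J_0(\sigma)$ are parallel to $\Pi_\sigma$, and their coroots vanish at its barycenter. These coroots therefore take every pattern of signs on $\Pi^\circ_\sigma$. This proves (i).

(ii) The Cartan decomposition and compactness give $X=\bK\cdot Q$. A point of $Q_{(\sigma,I)}$ is represented by a positive semidefinite operator $a$ with image $V_\sigma=\bigoplus_{\chi\in\Pi_\sigma}V_\chi$. The stabilizer of $V_\sigma$ in $G$ is the standard parabolic subgroup of type $J=J(\sigma)$.

Let $K_\sigma$ be the kernel of the projective representation of $K_J$ on $V_\sigma$. Its intersection with $T_K$ is the stabilizer of our point under left multiplication by $T_K$. This stabilizer is $T_\sigma$, because the closure of $T$ is normal. A normal subgroup of $K_J$ is the union of the conjugates of its intersection with $T_K$. So $K_\sigma$ is connected and is as described.

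On $V_\sigma$ the operator $a$ is a multiple of $\exp(h)$, where we take $h$ orthogonal to $\sigma$ for a $W$-invariant scalar product. For $\alpha\in J$ we then have $\alpha(h)\ge0$, with equality exactly when $\alpha\in I$.

Now suppose that $g_1ag_2^{-1}=ca'$, where $g_i\in K$, $c\in\mathbb C^*$ and $a'$ represents a point of $Q_{(\sigma',I')}$. By uniqueness of the polar decomposition, $g_1ag_1^{-1}=g_2ag_2^{-1}=|c|a'$, and $g_2^{-1}g_1$ is scalar on $V_\sigma$. Hence $g_iV_\sigma=V_{\sigma'}$. Conjugate standard parabolic subgroups are equal, so $g_i\in K_J$ and $\sigma'=\sigma$. Next, $g_i$ conjugates $h$ to the corresponding element $h'$. Both are dominant for $K_J$, so $h=h'$ and $g_i\in K_I$. Thus the two points coincide and $(g_1,g_2)\in\bK_F$. Conversely, $\bK_F$ visibly fixes the point.
\end{proof}

In particular $\bK_{F'}\subset\bK_F$ for $F'\le F$. If $X$ is toroidal, then $J_0(\sigma)=\emptyset$ and $K_\sigma=T_\sigma$ is central in $K_I$. In that case we have isomorphisms, compatible with the inclusions,
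\begin{equation}\label{eq.product}
T_\sigma\times K_I\cong\bK_{(\sigma,I)},\qquad (t,g)\mapsto(tg,g).
\end{equation}

\subsection{\bf Passage to the poset of faces}
Let $q:X\to\Phi$ be the continuous map sending $\bK\cdot Q_F$ to $F$. We use the same letter for the induced map on $E\bK\times_{\bK}X$. Put $U_F=q^{-1}(\Phi_{\le F})$. Note that $O_\sigma=q^{-1}(\Phi_\sigma)$, where $\Phi_\sigma$ is the set of pairs with first entry $\sigma$. Let $\C=Rq_*k$ be the sheaf of dgas $F\mapsto R\Gamma_{\bK}(U_F,k)$, and let $\A=H^*(\C)$. For $Z\subset\Phi$ locally closed, write $k_Z$ for the constant sheaf on $q^{-1}(Z)$ extended by zero, and $\C_Z$ for $\C|_Z$ extended by zero.

\begin{proposition}\label{prop.step1}
The sheaf of dgas $\C$ is quasi-isomorphic to $F\mapsto C^*(B\bK_F)$, and $Rq_*k_Z\simeq\C_Z$. The dg functor $Rq_*$ to dg $\C$-modules is fully faithful on the thick subcategory of $D^b_{\bK}(X,k)$ generated by the $k_Z$. This subcategory contains $D(X,k)$ as a full subcategory.
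\end{proposition}

\begin{proof}
By Proposition \ref{prop.polar}, $X$ is a topological quotient of $\bK\times Q$. So $gx\mapsto g\bK_F$, for $g\in\bK$ and $x\in Q\cap U_F$, defines equivariant maps $U_F\to\bK/\bK_F$ that are compatible as $F$ varies.

We may regard $Q\cap U_F$ as the open star of the face $Q_F$ in a polytope. Contract it along straight lines to a point of $Q_F$. Each point stays in its own open face until the last moment, so this contraction extends equivariantly to $U_F$. Hence
\begin{equation}\label{eq.contract}
U_F\cap q^{-1}(Z)\to\bK/\bK_F\ \text{ is a $\bK$-homotopy equivalence whenever }F\in Z.
\end{equation}
This gives the first assertion, and the second when $Z$ is closed. The second follows in general by writing $Z$ as a difference of closed sets.

For any complex $Y$, both $\RHom(k_{\Phi_{\le F}},Y)$ and $\RHom_\C(\C_{\Phi_{\le F}},Rq_*Y)$ equal $R\Gamma_{\bK}(U_F,Y)$. The objects $k_{\Phi_{\le F}}$ generate all the $k_Z$, so full faithfulness follows.

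Finally, restriction from $\bG$ to $\bK$ is fully faithful because $\bG/\bK$ is contractible \cite[3.7]{BL94}. By \eqref{eq.contract} with $F=(\sigma,J(\sigma))$, the Borel construction of $O_\sigma$ is homotopy equivalent to $B\bK_F$, which is simply connected. Equivariant local systems on $O_\sigma$ are therefore constant, and the objects $\Delta_\sigma=k_{\Phi_\sigma}$ generate $D(X,k)$.
\end{proof}

\section{\bf Proof of Theorem \ref{thm.pos}: Steps 2, 3 and 4}

\subsection{\bf Step 2: diagrams of tori}
Let $\E$ be a finite category. An {\it $\E$-module} is a covariant functor from $\E$ to $k$-modules. Let $\Lambda$ be a functor from $\E$ to lattices, and put $\Lambda_k=\Lambda\otimes k$. The reduced normalized chains of the nerve $B\Lambda$ form a complex $\tilde C_*(B\Lambda)$ of $\E$-modules, with homology $\wedge^j\Lambda_k$ in each degree $j\ge1$. We call $\Lambda$ {\it split} if the canonical map
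\[\tilde C_*(B\Lambda)\to\Lambda_k[1]\]
has a section in the derived category of $\E$-modules. Since this map is natural in $\Lambda$, finite direct sums and direct summands of split functors are split.

\begin{lemma}\label{lem.tori}
If $\Lambda$ is split and $\bT=\Lambda_\R/\Lambda$, then $C^*(B\bT)$ is joined to $H^*(B\bT)$ by quasi-isomorphisms of contravariant functors from $\E$ to dgas.
\end{lemma}

\begin{proof}
Let $P\to\Lambda_k$ be a projective resolution, and represent the section by a chain map $P[1]\to\tilde C_*(B\Lambda)$. By the Dold--Kan correspondence this is a map from a simplicial $\E$-module $V$ to the augmentation ideal of $k[B\Lambda]$. As $B\Lambda$ is a simplicial abelian group, $k[B\Lambda]$ is a simplicial commutative algebra. We obtain a map of augmented simplicial algebras
\[\Sym(V)\to k[B\Lambda].\]
At each object of $\E$, the complex $P$ is homotopy equivalent to $\Lambda_k$. So there $\Sym(V)$ is homotopy equivalent to the bar construction of the polynomial ring $\Sym(\Lambda_k)$. Its homotopy ring is thus $\wedge^*\Lambda_k$, with $\wedge^j\Lambda_k$ coming from $\Sym^j(V)$ and lying in degree $j$. Our map is an isomorphism on $\pi_1$, and hence a weak equivalence.

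Pass to normalized chains with the shuffle product, and let $C(j)$ be the complex obtained from $\Sym^j(V)$. The homological truncations $\tau_{\ge j}C(j)$ form a sub-dga, and we have natural quasi-isomorphisms of augmented dgas
\[\wedge^*\Lambda_k\longleftarrow\bigoplus_j\tau_{\ge j}C(j)\longrightarrow C_*(B\Lambda).\]
Their terms are projective over $k$. The duals of their reduced bar constructions are therefore naturally quasi-isomorphic dgas.

On the right we obtain a model of $C^*(B\bT)$. Indeed, there is a natural homomorphism $|B\Lambda|\to\bT$ that is a homotopy equivalence. Moreover the bar construction on the chains of a topological group is naturally quasi-isomorphic, as a coalgebra, to the chains of its classifying space \cite{FHT95}. On the left we obtain a free algebra on $\wedge^{\ge1}\Lambda_k^*$, shifted up by one degree. Killing the generators $\wedge^{\ge2}\Lambda_k^*$ and the commutators defines a natural map of dgas from it to $\Sym(\Lambda_k^*[-2])$. This is the usual quasi-isomorphism of Koszul duality.
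\end{proof}

\begin{lemma}\label{lem.split}
Suppose that $(n-1)!$ is invertible in $k$ and that $\Ext^j_\E(\Lambda_k,\wedge^j\Lambda_k)=0$ for all $j\ge\max(n,2)$. Then $\Lambda$ is split.
\end{lemma}

\begin{proof}
We construct sections $s_j:\Lambda_k[1]\to\tau_{\le j}\tilde C_*(B\Lambda)$ by induction, starting with the identity for $j=1$. The homology is bounded, so this suffices. The section $s_{j-1}$ lifts if its composite with the connecting map
\[\kappa:\tau_{\le j-1}\tilde C_*(B\Lambda)\to\wedge^j\Lambda_k[j+1]\]
is zero. This composite lies in $\Ext^j_\E(\Lambda_k,\wedge^j\Lambda_k)$, so only the cases $2\le j\le n-1$ need an argument.

Multiplication by $m$ on $\Lambda$ induces an endomorphism $[m]$ of $\tilde C_*(B\Lambda)$, which acts on $H_j$ by $m^j$. Put
\[e=\sum_{m=1}^{n-1}\frac{(-1)^{m-1}}{m}\binom{n-1}{m}[m].\]
It acts on $H_j$ by $\sum_{m\ge1}(-1)^{m-1}\binom{n-1}{m}m^{j-1}$. This number is $1$ for $j=1$ and $0$ for $2\le j\le n-1$. So $es_{j-1}$ is again a section, and $\kappa e=0$ by naturality of $\kappa$. Therefore $es_{j-1}$ lifts.
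\end{proof}

\subsection{\bf Step 3: formality of $\C$}
The following observation will be used twice.

\begin{lemma}\label{lem.top}
Consider the faces of an $n$-dimensional convex polytope $o$ that contain a given vertex $F$, ordered by reverse inclusion. Let $\cG$ be a contravariant functor from this poset to $k$-modules. Form the complex whose term of degree $m$ is $\prod_{F_0<\dots<F_m=F}\cG(F_0)$, and whose differential is the alternating sum over omissions of a face other than $F$. Then its cohomology in degree $n$ is a quotient of
\[\cG(o)\Big/\sum_{F'\text{ a facet containing }F}{\rm im}\,\cG(F').\]
\end{lemma}

\begin{proof}
The term of degree $n$ has one copy of $\cG(o)$ for each maximal chain, and the higher terms vanish. A maximal chain with $F_i$ removed, $0<i<n$, has exactly two completions. The corresponding coboundaries identify the two copies of $\cG(o)$ up to sign. Any two maximal chains are connected by such moves. A maximal chain with $F_0$ removed gives coboundaries that kill the image of $\cG(F_1)$ in the corresponding copy.
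\end{proof}

\begin{proposition}\label{prop.W}
In cases {\rm(i)} and {\rm(ii)} of Theorem \ref{thm.pos}, $\C$ is formal and $\A$ is concentrated in even degrees.
\end{proposition}

\begin{proof}
{\it Reduction to tori.} For $F=(\sigma,I)$, the group $\bT_F=\bK_F\cap(T_K\times T_K)$ is a maximal torus of $\bK_F$. Its cocharacter lattice is
\[\Lambda_F=\{(x,y)\in N\oplus N\mid x-y\in N_\sigma\}.\]
Its Weyl group $\bW_F\subset W\times W$ is generated by the $(s_\alpha,s_\alpha)$ with $\alpha\in I$ and the $(s_\alpha,1)$ with $\alpha\in J_0(\sigma)$.

The standard lifts of the simple reflections generate the Tits group $\dot W\subset K$. It is an extension of $W$ by a finite $2$-group, and is trivial if $W$ is trivial. So its order is invertible in $k$. The group $\dot\bW_F=\bK_F\cap(\dot W\times\dot W)$ maps onto $\bW_F$. By Borel's isomorphism $H^*(B\bK_F)=H^*(B\bT_F)^{\bW_F}$, the sheaf $\A$ is even, and the homomorphisms $\bT_F\rtimes\dot\bW_F\to\bK_F$ induce isomorphisms on the cohomology of classifying spaces. These homomorphisms are natural in $F$, and invariants under $\dot\bW_F$ are exact. Hence $\C$ is quasi-isomorphic to the sheaf of dgas $F\mapsto C^*(B\bT_F)^{\bW_F}$.

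Let $\E$ be the category with object set $\Phi$ in which $\Hom(F,F')$ is $\bW_{F'}$ for $F\le F'$ and is empty otherwise. Composition is multiplication in $W\times W$. Then $\Lambda$ is a functor on $\E$. It suffices to show that $\Lambda$ is split, for we can then take $\bW_F$-invariants in Lemma \ref{lem.tori}.

\vskip .1cm
{\it Case {\rm(ii)}.} By \eqref{eq.product}, $\Lambda_F=N_\sigma\oplus N$, where $\bW_F\subset{\rm diag}(W)$ acts trivially on $N_\sigma$. The primitive generators of the rays of $\sigma$ form a basis of $N_\sigma$. Sending each of them to the corresponding $1$-simplex of $BN_\sigma$ splits the first summand. The second summand is split because $N_k$ is a projective $k[W]$-module.

\vskip .1cm
{\it Case {\rm(i)}.} We check the hypothesis of Lemma \ref{lem.split}. The $\E$-module $\Lambda_k$ has a resolution whose term of degree $m$ takes at $F$ the value
\[\bigoplus_{F_0<\dots<F_m\le F}k[\bW_F]\otimes_{k[\bW_{F_0}]}\Lambda_{F_0,k}.\]
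It is exact because $\Phi_{\le F}$ has a greatest element. Its terms are projective because $|W|$ is invertible. So, for an $\E$-module $Y$, the groups $\Ext^*_\E(\Lambda_k,Y)$ are computed by the complex with terms
\[\prod_{F_0<\dots<F_m}\Hom_{\bW_{F_0}}(\Lambda_{F_0,k},Y_{F_m}).\]
These vanish for $m>n$, by Proposition \ref{prop.polar}(i).

It remains to treat degree $n$, with $Y=\wedge^n\Lambda_k$. Filter the complex by the last face $F=(\sigma,I)$ of the chain. Only vertices $F$ contribute in degree $n$. For these the subquotient is the complex of Lemma \ref{lem.top}, with $\cG(F')=\Hom_{\bW_{F'}}(\Lambda_{F',k},Y_F)$. We must show that the images of the facets generate $\cG(o)=M\otimes Y_F$.

Suppose that $\sigma\ne0$. Moving a ray of $\sigma$ by the Weyl group of $J(\sigma)$, we find an antidominant ray $\rho$ of $\sigma$. Then $F'=(\rho,\emptyset)$ is a facet with $F'\le F$. The group $\bW_{F'}$ is trivial and $\Lambda_o$ is a direct summand of $\Lambda_{F'}$. So $\cG(F')\to\cG(o)$ is onto.

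Suppose that $\sigma=0$. As $F$ is a vertex, $G$ is semisimple and $I=S$. Then $Y_F=\wedge^nN_k$ is the sign representation of $W$, so $\cG(0,\{\alpha\})$ contains $\alpha\otimes Y_F$. For $\chi\in M$, the element $|W|\chi=\sum_w(\chi-w\chi)$ lies in the root lattice. Hence the simple roots span $M\otimes k$, as required.
\end{proof}

Now let $k$ be a field whose characteristic $p>0$ is not a torsion prime of $G$. By \cite{Bo61}, $p$ is not a torsion prime of any $K_I$, and $R^I=H^*(BK_I)$ is a polynomial ring on $n$ generators of even degree. The Serre spectral sequences of $BK_I\to BK_{I'}$ then degenerate. So $R^I$ injects into $R=R^\emptyset=H^*(BT)$, and $R^I\otimes_{R^S}k=H^*(K/K_I)$.

\begin{proposition}\label{prop.Levi}
If moreover $p\ge n$, then the sheaf of dgas $I\mapsto C^*(BK_I)$ on the poset of subsets of $S$ is formal.
\end{proposition}

\begin{proof}
We may take $k=\F_p$. Let $\I$ be the associated dg category and $H$ its cohomology. A minimal model of $\I$ is an $A_\infty$-structure $(m_j)$ on $H$, with $m_j$ of degree $2-j$: see \cite{Ka80}. If $m_3=\dots=m_{j-1}=0$, then $m_j$ defines a class in $\HH^{j,2-j}(H)$, the part of internal degree $2-j$ in the $j$-th Hochschild cohomology. If this class is zero, $m_j$ can be removed by an $A_\infty$-isomorphism that is the identity in arities below $j-1$. It therefore suffices to prove two claims.

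\vskip .1cm
{\it Claim 1: there is a minimal model with $m_j=0$ for $2<j<2p$.} Let $L_I$ be the standard Levi subgroups of the split form of $G$ over $\Q$. For a finite Galois extension $\Q'\subset\overline\Q$ of $\Q$, take the \'etale cochains of the simplicial scheme $BL_I\otimes\Q'$, formed with the Godement resolution. This is a dga, functorial in $I$ and $\Q'$. Pass to the direct limit over $\Q'$. By continuity of \'etale cohomology and the comparison theorem, we obtain a model of our sheaf of dgas on which ${\rm Gal}(\overline\Q/\Q)$ acts with open stabilizers. Since $R^I\subset R$, the action on $H^{2i}$ is by $\omega^{-i}$, where $\omega$ is the cyclotomic character modulo $p$.

Choose $\gamma$ in the Galois group such that $\omega(\gamma)$ generates $\F_p^*$. Replace $\gamma$ by its prime-to-$p$ component in the procyclic group it generates. Then $\gamma$ acts semisimply on cochains. The sum of its eigenspaces with eigenvalues in $\F_p^*$ is a quasi-isomorphic subsheaf of dgas. It is graded by $\Z/(p-1)$, with $H^{2i}$ in weight $i$. Choose a minimal model that respects this grading. Then $m_j\ne0$ forces $j$ to be even and $(j-2)/2$ to be divisible by $p-1$. This proves Claim 1.

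\vskip .1cm
{\it Claim 2: $\HH^{j,2-j}(H)=0$ for $j\ge2p$.} There is a spectral sequence (compare \cite{GS83})
\[E_1^{m,a}=\prod_{I_0\subsetneq\dots\subsetneq I_m}\HH^a(R^{I_m},R^{I_0})\ \Longrightarrow\ \HH^{m+a}(H).\]
It comes from the resolution of the diagonal bimodule by the bimodules $H(I_m,-)\otimes_{R^{I_m}}H(-,I_0)$, which is exact because intervals in a poset are contractible. As $R^{I_m}$ is a polynomial ring in $n$ variables, $E_1^{m,a}=0$ unless $m\le|S|\le n$ and $a\le n$. So the only case to consider is $p=n=|S|$ and $j=2n$. Then $G$ is semisimple.

Let $2d_1,\dots,2d_n$ be the degrees of the generators of $R^S$. Their sum is $2\nu+2n$, where $2\nu=\dim K/T_K$. By the Koszul resolution, $\HH^n(R^S,R^I)$ is a free $R^I$-module on one generator of internal degree $-2\nu-2n$. By Lemma \ref{lem.top}, the group $\HH^{2n,2-2n}(H)$ is therefore a quotient of the part of degree $2\nu+2$ in
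\[\overline R=R\Big/\sum_{\alpha\in S}R^{\{\alpha\}}.\]
Now $\overline R\otimes_{R^S}k=H^*(K/T_K)/\sum_\alpha H^*(K/K_{\{\alpha\}})$ is spanned by the top Schubert class, since every other Schubert class comes from some $K/K_{\{\alpha\}}$. Hence $\overline R$ is a cyclic $R^S$-module generated in degree $2\nu$. Finally, $R^S$ vanishes in degree $2$, because $\pi_1(K)$ is finite of order prime to $p$. So $\overline R$ vanishes in degree $2\nu+2$.
\end{proof}

\begin{corollary}\label{cor.iii}
In case {\rm(iii)} of Theorem \ref{thm.pos}, $\C$ is formal and $\A$ is concentrated in even degrees.
\end{corollary}

\begin{proof}
Here $\Sigma^+$ is a fan. Apply case (i) of the proof of Proposition \ref{prop.W} to the group $T$ and the toric variety with this fan. It shows that $\sigma\mapsto N_\sigma\oplus N$ is split, and hence so is $\sigma\mapsto N_\sigma$. By Lemma \ref{lem.tori}, the sheaf $\sigma\mapsto C^*(BT_\sigma)$ on $\Sigma^+$ is formal.

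By \eqref{eq.product} and the Eilenberg--Zilber theorem, $\C$ is quasi-isomorphic to the sheaf of dgas $(\sigma,I)\mapsto C^*(BT_\sigma)\otimes C^*(BK_I)$. The order on $\Phi$ is induced by the product order. So $\I(\C)$ is quasi-equivalent to a full subcategory of the tensor product of two formal dg categories with even cohomology.
\end{proof}

\subsection{\bf Step 4: even complexes}
For $E\in D(X,k)$, let $hE$ be the graded $\A$-module $F\mapsto H^*_{\bK}(U_F,E)$.

\begin{proposition}\label{prop.even}
Suppose that $\C$ is formal and that $\A$ is concentrated in even degrees. If $E$ is even, then $hE$ is concentrated in even degrees, and $\B(E)$ is quasi-isomorphic to the graded algebra $\End_\A(hE)$ with zero differential.
\end{proposition}

\begin{proof}
Let $\nabla_\tau$ be the derived direct image of the constant sheaf under $O_\tau\to X$, and let $\iota:\Phi_\tau\to\Phi$ be the inclusion. For $F=(\sigma,I)$, the set $\Phi_\tau\cap\Phi_{\le F}$ is empty unless $\tau\le\sigma$. In that case it has the greatest element $(\tau,I\cap J(\tau))$. Hence $\iota_*$ is exact, and \eqref{eq.contract} gives $h\nabla_\tau=\iota_*\iota^*\A$.

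By Proposition \ref{prop.step1}, $h\Delta_\sigma$ is $\A|_{\Phi_\sigma}$ extended by zero. So $\iota^*h\Delta_\sigma$ is either zero or $\iota^*\A$. The latter is a projective $\iota^*\A$-module, because $\Phi_\tau$ has a greatest element. By adjunction,
\[\Ext^s_\A(h\Delta_\sigma,h\nabla_\tau)=0\qquad\text{for all }s>0.\]

The equivariant cohomology of each orbit is even. So the $*$- and $!$-restrictions of $E$ to an orbit are sums of even shifts of the constant sheaf. Thus $E$ is an iterated extension of even shifts of the $\Delta_\sigma$, and also of even shifts of the $\nabla_\tau$. By parity, $h$ turns these extensions into short exact sequences. It follows that $hE$ is even and that
\begin{equation}\label{eq.rigid}
\Ext^s_\A(hE,hE)=0\qquad\text{for all }s>0.
\end{equation}
Each $h\Delta_\sigma$ has a finite resolution by finitely generated projective modules: resolve the constant sheaf on $\Phi_\sigma$, extended by zero, and tensor with $\A$. So $hE$ has such a graded resolution $P^\bullet$.

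Since $\C$ is formal, $Rq_*E$ corresponds to a dg $\A$-module $Y$ with cohomology $hE$. By \eqref{eq.rigid}, the spectral sequence computing $H^*\Hom_\A(\Tot P^\bullet,Y)$ is concentrated in the column $s=0$. So the identity of $hE$ is induced by a quasi-isomorphism $\Tot P^\bullet\to Y$. By Proposition \ref{prop.step1}, $\B(E)$ is quasi-isomorphic to the total dga of $B^\bullet=\Hom_\A(P^\bullet,P^\bullet)$. Truncation with respect to the resolution degree gives maps of dgas $B^\bullet\leftarrow\tau^{\le0}B^\bullet\to\End_\A(hE)$. They are quasi-isomorphisms by \eqref{eq.rigid}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm.pos}.}
By Propositions \ref{prop.W} and \ref{prop.even} and Corollary \ref{cor.iii}, only the existence of an even generator remains. We argue as is done for toric varieties in \cite{JMW14}. Choose a projective birational equivariant map $\pi:\tilde X\to X$ with $\tilde X$ smooth and toroidal \cite[6.2.5]{BK05}. Each orbit closure $Y\subset\tilde X$ is smooth. Put $E_Y=R\pi_*k_Y$.

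Let $x_\sigma=\lim_{t\to0}b_\sigma(t)$, let $G_\sigma$ be the complexification of $K_\sigma$, and let $Z$ be the closure of $G_\sigma$ in the affine $T\times T$-stable chart of the local structure theorem at $x_\sigma$ (see \cite{Ti03}, \cite[section 5]{BJ04}). By that theorem, $Z$ is affine, $b_\sigma$ contracts it to $x_\sigma$, and the map $\bG\times Z\to X$ is smooth. Hence $Y'=Y\cap\pi^{-1}(Z)$ is smooth. It is projective over $Z$, and its cohomology is the stalk of $E_Y$ at $x_\sigma$.

Since $\pi^{-1}(Z)$ is an imbedding of $G_\sigma$, the torus $T_\sigma\times T_\sigma$ has finitely many fixed points in $Y'$. A generic cocharacter whose direction is close to $(b_\sigma,0)$ still contracts $Z$. Its Bia\l ynicki-Birula cells pave $Y'$ by affine spaces. By Poincar\'e duality, $H^*(Y')$ is free and even. As $E_Y$ is self-dual up to an even shift, $E_Y$ is even.

For each $\sigma$ there is a $Y$ with $\pi(Y)=\overline{O_\sigma}$. The restriction of $E_Y$ to $O_\sigma$ is then a nonzero sum of shifts of the constant sheaf. By induction on supports, $\bigoplus_YE_Y$ is a generator. \qed

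\vskip .2cm
If $k$ is a field, the last paragraph shows that the parity sheaf of each orbit closure exists, as a shifted summand of some $E_Y$. The sum of these parity sheaves is an even generator.

\vskip .2cm\noindent
{\bf Proof of Corollary \ref{cor.IC}.}
If $X$ is smooth and toroidal, $L$ is the sum of the constant sheaves on the smooth orbit closures, and so is even. For general $X$ and $k=\Q$, the decomposition theorem shows that each intersection cohomology complex is a shifted summand of some $E_Y$, so $L$ is even. The stalks and costalks of the integral intersection cohomology complexes have torsion at finitely many primes only. So $L$ is even over every field of any other characteristic. Now apply Theorem \ref{thm.pos}. \qed

\section{\bf Obstructions to formality and conclusions}

\subsection{\bf The rescaling functor}
Let $k$ be a field and suppose that $D(X,k)$ has a formal generator. Then $D(X,k)\simeq\Perf(A)$ for a graded algebra $A$ that is finite dimensional in each degree. Put $k'=k(t)$, with $t$ an indeterminate. Extending scalars gives $D(X,k')\simeq\Perf(A\otimes k')$. The automorphism of $A\otimes k'$ that multiplies degree $d$ by $t^d$ induces an exact autoequivalence $\phi$ of $D(X,k')$.

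Call an object of $D(X,k')$ {\it rigid} if it comes from an object $P$ of $D(X,k)$ with $\Ext^1(P,P)=0$. Isomorphisms $\phi P\cong P$ and $\phi Y\cong Y$ make $\phi$ act on $\Ext^*(P,Y)$. Call this action {\it pure} if there is a constant $c$ such that it is multiplication by $ct^d$ in each degree $d$.

\begin{lemma}\label{lem.phi}
Let $P$ be rigid.
\begin{enumerate}[\rm(i)]
\item There is an isomorphism $\phi P\cong P$.
\item If $u\in\Ext^d(P,P)$ comes from $H^d(B\bG,k')$, then $\phi(u)-t^du$ is nilpotent.
\item Suppose that $\Ext^*(P,P)$ is a commutative domain, finite over $H^*(B\bG,k')$. Then the action on it becomes pure when $(\phi,t)$ is replaced by $(\phi^m,t^m)$ for a suitable $m\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathcal O$ be the local ring of $k[t]$ at $t=1$. The functor $\phi$ is defined on $\Perf(A\otimes\mathcal O)$ and reduces to the identity modulo $t-1$. Regard $P$ as an object of $\Perf(A)$. The complex $C=\RHom(P\otimes\mathcal O,\phi(P\otimes\mathcal O))$ has finitely generated cohomology in each degree, and its reduction modulo $t-1$ is $\RHom(P,P)$. Therefore $H^1(C)/(t-1)$ injects into $\Ext^1(P,P)=0$, and so $H^1(C)=0$. It follows that the identity of $P$ lifts to $H^0(C)$. The cone of such a lift has acyclic reduction, and is acyclic by Nakayama's lemma. Now pass to the fraction field $k'$.

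(ii) A class $u\in H^d(B\bG,k')$ gives natural maps $u_Y:Y\to Y[d]$. The maps $\phi(u_Y)-t^du_{\phi Y}$ define an element of the graded center of $D(X,k')$, and this element vanishes on the generator. The objects on which an element of the graded center is nilpotent form a thick subcategory. So this element is nilpotent on every object.

(iii) Multiply the action of $\phi$ in degree $d$ by $t^{-d}$. By (ii), the resulting automorphism of the domain $\Ext^*(P,P)$ fixes a subring over which the domain is finite. So it has finite order.
\end{proof}

We will make the replacement in (iii) without changing notation. Assertions (i) and (ii) remain true after it.

Let $P$ and $Y$ be objects, and put $H=\Ext^*(P,P)$ and $h_PY=\Ext^*(P,Y)$. Resolving $Y$ by sums of shifts of summands of $P$ gives the Adams spectral sequence for $\Ext^*(Y,Y)$, with
\begin{equation}\label{eq.adams}
E_2^{s,u}=\Ext^{s,u}_H(h_PY,h_PY),\qquad d_r:E_r^{s,u}\to E_r^{s+r,u-r+1}.
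\end{equation}
Here $u$ is the internal degree and $s+u$ the total degree. From $E_2$ on, the spectral sequence is independent of the resolution and uses only the triangulated structure. So $\phi$ acts on it if $\phi P\cong P$ and $\phi Y\cong Y$. Lifting the action on $h_PY$ to a graded resolution, we see that
\begin{equation}\label{eq.weights}
\text{if $H$ and $h_PY$ are pure, then $\phi$ acts on $E_r^{s,u}$ by $t^u$.}
\end{equation}
In this situation all the differentials vanish, since they change $u$.

\subsection{\bf Proof of Theorem \ref{thm.neg}(i)}
Assume that $p<n$.

\vskip .1cm
{\it The imbedding.} Every nonempty open cone in $N_\R$ contains a basis of $N$. So we may choose strictly antidominant vectors $v,e_1,\dots,e_p$ that form part of a basis. Put $e_0=0$ and
\[v_i=v+pe_i\quad(0\le i\le p),\qquad \sigma=\R_{\ge0}v_0+\dots+\R_{\ge0}v_p.\]
The affine toric variety of $\sigma$ has a projective toric completion. Intersect the cones of its fan with the faces of the antidominant chamber. The result is the fan of a projective toroidal imbedding $X$. It contains $\sigma$, since $\sigma\setminus\{0\}$ lies in the open chamber. Suppose that $D(X,k)$ has a formal generator. From now on we take coefficients in $k'$, and we write $k$ for this field.

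Let $\Psi$ be the poset of nonzero faces of $\sigma$, identified with the nonempty subsets of $\{0,\dots,p\}$. For $\tau\in\Psi$ we have $J(\tau)=\emptyset$. So $\Psi$ is a locally closed subset of $\Phi$, each of its points corresponds to a whole $\bG$-orbit, and $\bK_\tau=T_\tau\times T_K$. Put $P_\tau=k_{\Psi_{\le\tau}}$ and $P=\bigoplus_\tau P_\tau$. By Proposition \ref{prop.step1}, the $P_\tau$ span the dg category $\I(\C|_\Psi)$.

The $P_\tau$ are rigid, and $\Ext^*(P_\tau,P_\tau)=H^*(B\bK_\tau)$ satisfies the hypothesis of Lemma \ref{lem.phi}(iii). Scale the isomorphisms $\phi P_\tau\cong P_\tau$ so that $\phi$ fixes the canonical maps $P_\tau\to P_\sigma$. Then $\phi$ fixes all the canonical maps $P_\tau\to P_{\tau'}$. We may thus assume that $H=\Ext^*(P,P)$ is pure.

The augmentations $C^*(B\bK_\tau)\to k$ make the constant sheaf $\uk$ on $\Psi$ a dg module over $\C|_\Psi$. Its cohomology has a finite resolution by finitely generated projective $H$-modules. So this dg module is perfect, and defines an object $Y$ in the thick subcategory generated by $P$. For the same reason \eqref{eq.adams} converges to $\Ext^*(Y,Y)$. We will compare the dimensions of the two ends of this spectral sequence.

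\vskip .1cm
{\it The $E_2$-term.} The Koszul resolution gives
\[E_2^{i+a,-2a}={\lim_{\tau\in\Psi}}^i\,\wedge^a\big((N_\tau\oplus N)\otimes k\big).\]
These derived limits are computed by the \v Cech complex whose term of degree $i$ is the sum of the values at the $\tau$ with $|\tau|=i+1$.

For $i\in\tau$, the lattice $N_\tau$ has a basis consisting of $v_i$ and the $e_j-e_i$ with $j\in\tau\setminus\{i\}$. All the $v_i$ are congruent to $v$ modulo $p$. Hence, naturally in $\tau$,
\[N_\tau\otimes k=kv\oplus A_\tau,\qquad A_\tau=\ker({\rm sum}:k^\tau\to k).\]
There are exact sequences $0\to\wedge^aA_\tau\to\wedge^ak^\tau\to\wedge^{a-1}A_\tau\to0$. The \v Cech complex of the middle term is a direct sum, over the subsets $\eta$ with $a$ elements, of the complexes $\bigoplus_{\eta\subset\tau\subset\sigma}k$. These are acyclic for $1\le a\le p$. By induction, for $0\le a\le p$ the derived limit of $\wedge^aA_\tau$ is one dimensional and lies in degree $a$. It therefore contributes to total degree $0$. For $a>p$ we have $\wedge^aA_\tau=0$. The constant summand $kv\oplus N_k$ contributes an exterior algebra on $n+1$ generators of total degree $-1$. Consequently
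\begin{equation}\label{eq.count1}
\dim E_2=(2p+2)\,2^n,\quad\text{and $E_2$ vanishes in positive total degrees.}
\end{equation}

Since $H$ is pure, $h_P(\phi Y)\cong\uk$. The spectral sequence for $\Ext^*(\phi Y,Y)$ thus has the same $E_2$-term. By \eqref{eq.count1}, the identity of $\uk$ survives in it. This gives an isomorphism $\phi Y\cong Y$ for which $h_PY$ is pure. By \eqref{eq.weights} the spectral sequence \eqref{eq.adams} degenerates, and so
\begin{equation}\label{eq.count2}
\dim\Ext^*(Y,Y)=(2p+2)\,2^n.
\end{equation}

{\it The abutment.} The Eilenberg--Moore quasi-isomorphism $k\otimes^L_{C^*(B\bK_\tau)}k\simeq C^*(\bK_\tau)$ is natural in $\tau$. Therefore
\[\RHom(Y,Y)\simeq\RHom_\Psi(\uk\otimes^L_\C\uk,\uk)\simeq\Big(\holim_{\tau\in\Psi}C_*(T_\tau)\Big)\otimes C_*(T_K).\]
In terms of the $v_i$ we have $N_\tau=\{x\in\frac1p\Z^\tau\mid\sum x_i\in\Z\}$. This identifies $T_\sigma$ with
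\[\{(y_0,\dots,y_p,z)\in(S^1)^{p+2}\mid y_0\cdots y_p=z^p\},\]
a $p$-fold cover of $(S^1)^{p+1}$. The subtorus $T_\tau$ is the full preimage of the coordinate subtorus $(S^1)^\tau$.

Complete the diagram to a cube by placing at $\tau=\emptyset$ the preimage $\mu_p$ of the identity. Lift the product cell structure of $(S^1)^{p+1}$ to the cover. The total cofiber of the resulting cube of chain complexes is $C_*(T_\sigma,\bigcup_{\tau\ne\sigma}T_\tau)$, which is computed by the $p$ cells of top dimension. Up to a shift, this total cofiber is also the fiber of the map $C_*(\mu_p)\to\holim_\Psi C_*(T_\tau)$. So the homotopy limit has homology of total dimension at most $2p$, and
\[\dim\Ext^*(Y,Y)\le2p\cdot2^n.\]
This contradicts \eqref{eq.count2}. \qed

\subsection{\bf Proof of Theorem \ref{thm.neg}(ii)}
Let $p$ be odd, let $X$ be complete and toroidal, and suppose that $D(X,k)$ has a formal generator. Again we take coefficients in $k'$ and write $k$ for this field. We will show that
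\[\mathfrak a=\ker\big(H^*(BK)\to H^*(BT)\big)\]
consists of nilpotent elements. By Quillen's theorem \cite[Proposition 11.2]{Qu71}, inclusions between the prime ideals attached to elementary abelian $p$-subgroups come from subconjugacy. So every such subgroup of $K$ is then conjugate into $T_K$. By Borel's theorem \cite{Bo61}, this means that $p$ is not a torsion prime.

The thick subcategory generated by $\Delta_0$ is the equivariant derived category of the open orbit. We identify it with $D^b_c(BK)$, so that $\Delta_0$ becomes the constant sheaf $k$. This object is rigid, so $\phi$ preserves the subcategory. Let $\pi:BT_K\to BK$ be the projection and put $V=\pi_!\pi^!k$. Then $\Ext^*(V,Z)=H^*(BT,\pi^*Z)$ for $Z\in D^b_c(BK)$. Put $R=H^*(BT)$.

\vskip .1cm
{\it Purity.} Choose $\sigma\in\Sigma^+$ of dimension $n$. The object $\Delta_\sigma$ is rigid, and by Lemma \ref{lem.phi}(iii) we may assume that $\Ext^*(\Delta_\sigma,\Delta_\sigma)=R\otimes R$ is pure. The cellular complex of the cone $\sigma$ resolves $\Delta_\sigma$ by the sheaves $k_{\Phi_{\le(\tau,\emptyset)}}$, $\tau\le\sigma$, with the term $\tau=0$ in degree $-n$. For $\tau\ne0$ these sheaves have no morphisms to shifts of $\Delta_0$, by Proposition \ref{prop.step1}. Hence, naturally in $Z\in D^b_c(BK)$,
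\begin{equation}\label{eq.corep}
\Ext^{*+n}(\Delta_\sigma,Z)\cong H^*_{\bK}(U_o,Z)\cong\Ext^*(V,Z).
\end{equation}
Here $R\otimes R$ acts through the restriction map onto $H^*_{\bK}(U_o)=R$.

By the Yoneda lemma, the isomorphism $\phi\Delta_\sigma\cong\Delta_\sigma$ gives an isomorphism $\phi V\cong V$ for which \eqref{eq.corep} is $\phi$-equivariant. The module $\Ext^*(V,k)=R$ is generated over $R\otimes R$ by its one dimensional lowest degree. It is therefore pure.

The algebra $\Ext^*(V,V)$ is the convolution algebra of the flag variety. That is, it is the nil Hecke algebra $\bigoplus_{w\in W}R\,\partial_w$ of \cite{KK86}, acting on $R$ by divided differences. As $p$ is odd, the roots are nonzero in $R$, and $W$ acts faithfully on $R$ by Minkowski's lemma. The operators $\partial_w$ are triangular combinations of the elements of $W$ over the fraction field of $R$, with nonzero leading coefficients. So they are linearly independent. Thus $\Ext^*(V,V)$ acts faithfully on the pure module $R$, and is itself pure.

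\vskip .1cm
{\it The filtration.} Let $\overline V$ be the cone of the counit $V\to k$. Its stalks lie in odd degrees $\le-3$. For each $s$, the complex $\pi^*\overline V{}^{\otimes s}$ has stalks of a single parity, so it is a sum of shifts of $k$. By the projection formula, $V\otimes\overline V{}^{\otimes s}$ is a sum of shifts of $V$. The counit becomes split surjective on $BT_K$. So the triangles
\[V\otimes\overline V{}^{\otimes s}\to\overline V{}^{\otimes s}\to\overline V{}^{\otimes(s+1)}\to\]
form an Adams resolution of $k$.

The $s$-th step of the associated filtration of $H^d(BK)$ consists of the maps $k\to k[d]$ that factor through $\overline V{}^{\otimes s}$. It is $\mathfrak a^d$ for $s=1$, and it is zero for $3s>d$. Its $s$-th quotient is a subquotient of $E_2^{s,d-s}$. By \eqref{eq.weights}, the eigenvalues of $\phi$ on $\mathfrak a^d$ have the form $t^{d-s}$ with $s\ge1$. So every element of $\mathfrak a^d$ can be written as $\phi(u)-t^du$. The map $H^*(B\bG)\to\Ext^*(\Delta_0,\Delta_0)=H^*(BK)$ is onto, so this element is nilpotent by Lemma \ref{lem.phi}(ii). \qed

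\subsection{\bf Proof of Theorem \ref{thm.main}}
That (a) implies (b) follows from Theorem \ref{thm.pos}, case (i) for $p=0$ and case (iii) for $p>0$. The assertion about parity sheaves was noted after the proof of that theorem. Clearly (b) implies (c).

Suppose that (a) fails. Theorem \ref{thm.neg} shows that (c) fails, unless $p=2\ge n$ and $2$ is a torsion prime. In that case either $G$ has ${\rm SO}_3$ as a direct factor, or $G$ is one of ${\rm SO}_4$, ${\rm SO}_5$ and ${\rm G}_2$. We have
\[H^*(B{\rm SO}_m,\F_2)=\F_2[w_2,\dots,w_m],\qquad H^*(B{\rm G}_2,\F_2)=\F_2[w_4,w_6,w_7].\]
So $H^*(BG)$ contains a class of odd degree that is not nilpotent. Pull it back to $H^*(B\bG)$ along the first projection. For any imbedding $X$, it acts non-nilpotently on $\Delta_0$. By the thick subcategory argument in the proof of Lemma \ref{lem.phi}(ii), it is nonzero on every generator $E$. Hence $\Ext^{\rm odd}(E,E)\ne0$, and (c) fails in this case too. \qed

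\end{document}
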